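\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\G}{\mathcal G}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Y}{\overline Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title{\textbf{Gaussian approximations of subordinated spherical fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be an isotropic Gaussian field on the sphere, with power spectrum $\{C_l\}$. We determine when the $l$th frequency component of $F(T)$ is asymptotically Gaussian as $l\to\infty$. For every polynomial $F$ and every spectrum, all limit laws are Gaussian variance mixtures. Gaussianity holds if and only if the spectrum of $F'(T)$ near $l$ is negligible with respect to that of $F(T)$. This solves the problem that motivated Peccati (2007), and proves a conjecture of Marinucci and Peccati (2010). When $C_{l+1}/C_l\to e^{-\beta}$ and $F$ is nonlinear, the criterion reads $\sum_l\sqrt l\,C_le^{\beta l}=\infty$. For rough fields with a power-law spectrum we treat every square-integrable $F$, although the variance may then be carried by Wiener chaoses of diverging order. The limits are again Gaussian mixtures, and the random variance is an integral of local times of $T$.
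\end{abstract}

\section{Introduction}

Let $T=\{T(x):x\in\Sp\}$ be a centered isotropic Gaussian field with unit variance and power spectrum $\{C_l:l\ge0\}$, and let $F$ be a real function with $\E F(T(x))^2<\infty$. The subordinated field $F(T)$ is the sum of its frequency components $Y_l$, where $Y_l$ is a random spherical harmonic of degree $l$. Put $v_l(F)=\E Y_l(x)^2$ and $\Y_l=Y_l/\sqrt{v_l(F)}$. We study the following question: \textsl{for which $F$ and which spectra is $\Y_l$ close to a Gaussian field when $l$ is large, and what is its law otherwise?} When $F$ is a Hermite polynomial $H_q$, this is Problem A of Peccati \cite[Section 5]{P07}, for which the Gaussian approximations of that paper were designed. It comes from the analysis of the Cosmic Microwave Background, where a single realization is observed at higher and higher resolution (see \cite{MP11}).

We answer the question for every polynomial $F$, with no assumption on the spectrum. In particular, if all the $C_l$ are positive, the following conditions are equivalent as $l\to\infty$:
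\begin{description}
\item[(i)] $\Y_l(x)$ converges in law to a standard Gaussian variable $N$;
\item[(ii)] the finite-dimensional distributions of $\Y_l$ are asymptotically close to those of a Gaussian field with the same covariance;
\item[(iii)] $v_{l+s}(F')/v_l(F)\to0$ for every integer $s$.
\end{description}
Whether or not they hold, every limit point of $\Y_l(x)$ has the form $\sqrt V N$, with $V$ independent of $N$. For nonlinear $F$, condition (iii) forces the spectrum to decay exponentially, and Section \ref{S:Concl} locates the exact threshold.

We then allow an \emph{arbitrary} square-integrable $F$, assuming $C_l\sim\kappa l^{-2-2\alpha}$ with $0<\alpha<1$. The limits are still of the form $\sqrt VN$, where now $V$ is an integral of weighted local times of $T$. For the indicator of an excursion set, $V$ is the normalized local time at the threshold. For $F$ with a square-integrable derivative, the limit is Gaussian if and only if $|F'|$ is constant. Thus $|T|$ is Gaussian at high frequencies, while $T^2$ and $e^T$ are not.

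The closest earlier results are due to Marinucci and Peccati. They are expressed through a random walk $\{Z_n\}$ on the multipoles, whose steps have law $(2l+1)C_l$ and are composed by the Clebsch--Gordan rule (see Section \ref{S:Pre}).

\bigskip
\noindent\textbf{Theorem 0} (\cite{MP10}; see also \cite[Ch.~7]{MP11})\textbf{.} \textsl{Let $F=H_q$ with $q=2$ or $q=3$. Then $\Y_l(x)$ converges in law to $N$ provided that}
\begin{equation}\label{MPcond}
\max_{1\le r<q}\ \sup_\lambda\ \PP(Z_r=\lambda\mid Z_q=l)\longrightarrow0 .
\end{equation}

It is conjectured in \cite{MP10} that (\ref{MPcond}) is sufficient for every $q$. On compact Abelian groups the analogous condition is necessary and sufficient \cite{MP08}. On the sphere, the fourth moment theorem \cite{NuPe,PT,P07} gives a necessary and sufficient condition for each $q$, namely the vanishing of certain fourfold oscillatory integrals. The difficulty is to decide from the spectrum whether they vanish. We prove the conjecture, and show that (\ref{MPcond}) is not necessary. For spherical models in which a random variance is part of the definition, see \cite{BLM}.

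For polynomials, our main tool is a uniform delocalization property of Clebsch--Gordan coefficients. It is combined with a conditional form of the Malliavin--Stein method, in the spirit of \cite{NP09,NNP}; a separation of influential directions is also used in \cite{HMP}. For general $F$, no bounded number of chaoses need carry the variance. We reveal $T$ scale by scale and prove a law of large numbers for the quadratic variation of the resulting martingale. Martingale methods and local times play a similar role in the theory of additive functionals of fractional Brownian motion \cite{HNX,JNNP}.

Section \ref{S:Pre} collects the preliminaries and Section \ref{S:Main} states the main results. Theorems \ref{T:cond} and \ref{T:rough} are proved in Sections \ref{S:P1} and \ref{S:P2}. Section \ref{S:Concl} treats specific spectra and specific functions $F$.

\section{Preliminaries}\label{S:Pre}

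We refer to \cite{MP11} for spherical fields and to \cite{NPbook} for Wiener chaos. We write $A\lesssim B$ if $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. The constant may depend on the spectrum, and on parameters shown as subscripts. The standard Gaussian law and its density are $\gamma$ and $\varphi$.

\begin{description}
\item[Isotropic fields.] Let $\sigma$ be the uniform probability on $\Sp$ and $d$ the geodesic distance. Let $\mathcal H_\lambda$ be the space of real spherical harmonics of degree $\lambda$, with basis $\{S_{\lambda m}\}$ orthonormal in $L^2(\sigma)$. Then $T=\sum_{\lambda,m}\sqrt{C_\lambda}\,\xi_{\lambda m}S_{\lambda m}$ with independent standard Gaussian $\xi_{\lambda m}$, and
\[
\E T(x)T(y)=\Gamma(x\cdot y),\qquad \Gamma=\sum_\lambda p_\lambda P_\lambda,\qquad p_\lambda=(2\lambda+1)C_\lambda,\qquad\sum_\lambda p_\lambda=1,
\]
where $P_\lambda$ is the Legendre polynomial. Set $\G_K=\sigma(\xi_{\lambda m}:\lambda\le K)$. For fixed $x$ and $l$, put $\omega(y)=(2l+1)P_l(x\cdot y)$. Then
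\begin{equation}\label{omega}
Y_l(x)=\int\omega\,F(T)\,d\sigma,\qquad \iint\omega(y)\omega(y')P_n(y\cdot y')\,d\sigma d\sigma=\mathbf 1_{\{n=l\}} .
\end{equation}

\item[Chaos expansions.] The $\xi_{\lambda m}$ generate an isonormal process $X$ over a Hilbert space $\mathfrak H$, and $T(y)=X(k_y)$ for unit vectors $k_y$. Hence $H_q(T(y))=I_q(k_y^{\otimes q})$. Writing $F=\sum_q\widehat F_qH_q/\sqrt{q!}$ and $\Gamma^q=\sum_lp^{(q)}_lP_l$, we have $v_l(F)=\sum_q\widehat F_q^2\,p_l^{(q)}$.

\item[Legendre polynomials.] We use the following classical facts \cite{Sz}. For $\lambda\ge1$,
\[
|P_\lambda(\cos\theta)|\le\min\{1,(\lambda\sin\theta)^{-1/2}\},\qquad|\partial_\theta P_\lambda(\cos\theta)|\le\lambda,
\]
and $1-P_\lambda(\cos\theta)\asymp\min(1,\lambda^2\theta^2)$ for $\theta\le\pi/2$. As $\theta\to0$, $P_\lambda(\cos\theta)-J_0(\lambda\theta)\to0$ uniformly in $\lambda$ (Hilb's formula). Uniformly on compact subsets of $(0,\pi)$,
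\begin{equation}\label{Laplace}
\sqrt{2l+1}\,P_l(\cos\theta)=\sqrt{2w}\,\cos\big((l+\tfrac12)\theta-\tfrac\pi4\big)+o(1),\qquad w=\frac2{\pi\sin\theta}.
\end{equation}
With $a_n=4^{-n}\binom{2n}n\asymp(n+1)^{-1/2}$, one has $P_l(\cosh\beta)=\sum_{k=0}^la_ka_{l-k}e^{(l-2k)\beta}$.

\item[The random walk.] Define $b$ by $P_\lambda P_\mu=\sum_lb(\lambda,\mu;l)P_l$. It vanishes unless $g=(\lambda+\mu+l)/2$ is an integer with $g\ge\max(\lambda,\mu,l)$. In that case Adams' formula \cite[\S6.8]{AAR} gives
\begin{equation}\label{Adams}
b(\lambda,\mu;l)=\frac{2l+1}{2g+1}\,\frac{a_{g-\lambda}\,a_{g-\mu}\,a_{g-l}}{a_g}.
\end{equation}
So $b(\lambda,\mu;\cdot)$ is a probability, and $b/(2l+1)$ is symmetric in its three arguments. Let $X_1,X_2,\dots$ be independent with law $p$, let $Z_0=0$, and draw $Z_n$ from $b(Z_{n-1},X_n;\cdot)$. Then $\E[P_{Z_n}(z)\mid X_1,\dots,X_n]=\prod_{i\le n}P_{X_i}(z)$. In particular the order of the steps is irrelevant, and $\PP(Z_n=l)=p_l^{(n)}$.

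\item[Stable convergence.] We say that $U_l\to\sqrt VN$ \textsl{stably} if $\E[Ze^{\ii tU_l}]\to\E[Ze^{-t^2V/2}]$ for all real $t$ and all bounded functionals $Z$ of $T$.

\item[Local times.] Fix $x$, and regard $w$ in (\ref{Laplace}) as a function of $y$, with $\theta=d(x,y)$. Then $\int w\,d\sigma=1$ and $\iint w(y)w(y')\,d(y,y')^{-1}d\sigma d\sigma<\infty$. Suppose $C_0,C_1>0$. The multipoles $0$ and $1$ alone show that
\begin{equation}\label{dens}
\text{the density of }(T(y),T(y'))\text{ is }\lesssim 1/d(y,y') .
\end{equation}
By dominated convergence (as in \cite{Ber}), $L(u)=\int w(y)\delta_u(T(y))\,d\sigma(y)\ge0$ exists as an $L^2$ limit, and $u\mapsto L(u)$ is bounded and continuous in $L^2$. We take a jointly measurable version. One has $\E L(u)=\varphi(u)$ and $\int w\,h(T)\,d\sigma=\int hL\,du$ for $h\in L^1(du)$. For a positive measure $\nu$ on $\R$ we put
\[
V_\nu=\int\frac{L(u)}{\varphi(u)}\,\nu(du),\qquad\text{so that}\quad\E V_\nu=\nu(\R).
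\]
\end{description}

\section{Main results}\label{S:Main}

The first result says that, given its lowest multipoles, a polynomial of $T$ has nearly Gaussian frequency components, uniformly in the frequency. It is proved in Section \ref{S:P1}.

\begin{theorem}\label{T:cond}
Fix any spectrum and an integer $Q$. There are numbers $\eps_K\to0$ with the following property. Let $F$ be a polynomial of degree at most $Q$, let $l>QK$ satisfy $v_l(F)>0$, and let $Y=\sum_{i=1}^kc_i\Y_l(x_i)$. Then
\[
\E\Big|\,\E[e^{\ii Y}\mid\G_K]-\exp\big(-\tfrac12\E[Y^2\mid\G_K]\big)\Big|\le\eps_K\Big(\sum_i|c_i|\Big)^2 .
\]
\end{theorem}

We deduce the solution of Problem A. Let $\mathcal S$ be the set of integers $s$ such that $|s|\le\lambda$ and $s\equiv\lambda\pmod2$ for some $\lambda$ with $C_\lambda>0$.

\begin{theorem}\label{T:poly}
Let $F$ be a polynomial, and let $l\to\infty$ along any sequence on which $v_l(F)>0$. The following conditions are equivalent.
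\begin{enumerate}
\item $\Y_l(x)\to N$ in law, for one (hence every) $x$.
\item For all $x_1,\dots,x_k$, the Prokhorov distance between the law of $(\Y_l(x_i))_{i\le k}$ and the centered Gaussian law with covariance $(P_l(x_i\cdot x_j))_{i,j\le k}$ tends to zero.
\item $v_{l+s}(F')/v_l(F)\to0$ for every $s\in\mathcal S$.
\end{enumerate}
In all cases, every subsequence has a further subsequence along which $\Y_l(x)\to\sqrt VN$ stably, for some $V\ge0$ with $\E V=1$.
\end{theorem}

\begin{proof}
Let $D^{(\lambda)}$ be the gradient in the variables $(\xi_{\lambda m})_m$. By (\ref{omega}),
\begin{equation}\label{infl}
\iota_\lambda(l):=\E|D^{(\lambda)}\Y_l(x)|^2=\frac{p_\lambda}{v_l(F)}\sum_\mu v_\mu(F')\,b(\lambda,\mu;l).
\end{equation}
Only $\mu=l+s$ with $|s|\le\lambda$ and $s\equiv\lambda\pmod 2$ contribute. For such $s$, (\ref{Adams}) gives $b(\lambda,l+s;l)\to a_{(\lambda-s)/2}\,a_{(\lambda+s)/2}>0$. So Condition 3 says that $\iota_\lambda(l)\to0$ for every $\lambda$.

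3$\Rightarrow$2. Let $Y$ be as in Theorem \ref{T:cond}, and fix $K$. By the Poincar\'e inequality in the variables generating $\G_K$, $Y$ is within $o(1)$ in $L^2$ of a variable independent of $\G_K$. Hence $\E[Y^2\mid\G_K]-\E Y^2\to0$ in $L^1$. Letting $K\to\infty$ in Theorem \ref{T:cond} gives $\E e^{\ii Y}-e^{-\E Y^2/2}\to0$. The two sequences of laws in Condition 2 are tight, and along any subsequence they have the same limits. This proves Condition 2, as in \cite[Proposition 2]{P07}. The implication 2$\Rightarrow$1 is clear.

Next put $V_{K,l}=\E[\Y_l(x)^2\mid\G_K]$. Expand $\Y_l(x)=\sum_{\mathbf n}h_{\mathbf n}U_{\mathbf n}$, where the $h_{\mathbf n}$ are the finitely many orthonormal Hermite polynomials of degree at most $\deg F$ in the variables generating $\G_K$, and the $U_{\mathbf n}$ are independent of $\G_K$. Then
\[
V_{K,l}=\sum_{\mathbf n,\mathbf n'}\E[U_{\mathbf n}U_{\mathbf n'}]\,h_{\mathbf n}h_{\mathbf n'},\qquad\sum_{\lambda\le K}\iota_\lambda(l)=\sum_{\mathbf n}|\mathbf n|\,\E U_{\mathbf n}^2 .
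\]
The Gram matrix of the $U_{\mathbf n}$ has trace one. By diagonal extraction, any subsequence has a further one along which it converges for every $K$. The limits $V_K$ of $V_{K,l}$ form a martingale with mean one, bounded in $L^2$ by hypercontractivity. Call its limit $V$. Theorem \ref{T:cond} gives $\E[Ze^{\ii t\Y_l(x)}]\to\E[Ze^{-t^2V/2}]$ for bounded $\G_K$-measurable $Z$, and then for all bounded $Z$ by density. This proves the last assertion.

1$\Rightarrow$3. Along such a subsequence $\E e^{-t^2V/2}=e^{-t^2/2}$ for all $t$. So $V=1$, and $V_K=1$ for all $K$. Factorizing the limiting Gram matrix writes $V_K$ as a sum of squares of polynomials. A sum of squares is constant only if each polynomial is constant. Therefore $\E U_{\mathbf n}^2\to0$ for $\mathbf n\ne0$, and $\iota_\lambda(l)\to0$.
\end{proof}

For $F=H_q$, formula (\ref{infl}) reads $\iota_\lambda(l)=q\,\PP(Z_1=\lambda\mid Z_q=l)$. This gives the next result.

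\begin{corollary}\label{C:conj}
Let $F=H_q$, $q\ge2$. Then $\Y_l(x)\to N$ in law if and only if $\PP(Z_1=\lambda\mid Z_q=l)\to0$ for each fixed $\lambda$. In particular (\ref{MPcond}) is sufficient for every $q$.
\end{corollary}

\noindent\textbf{Remarks.} (i) Condition (\ref{MPcond}) is not necessary. Take $q=2$ and $C_\lambda\propto e^{-\lambda^2}$. By (\ref{Adams}), $Z_1-l/2$ is tight given $Z_2=l$. So (\ref{MPcond}) fails, whereas Corollary \ref{C:conj} applies.

(ii) The analogue of Corollary \ref{C:conj} is false on the circle. If $T$ only has the frequencies $\pm4^j$, the Fourier coefficient of $T^2$ at $2\cdot4^j$ is the square of a complex Gaussian variable, although each fixed frequency eventually has no influence on it.

\medskip
We now drop the assumption that $F$ is a polynomial. The proof of the next theorem is in Section \ref{S:P2}.

\begin{theorem}\label{T:rough}
Suppose that all $C_\lambda>0$ and that $C_\lambda\sim\kappa\lambda^{-2-2\alpha}$, with $\kappa>0$ and $0<\alpha<1$. Let $F\in L^2(\gamma)$ be non-constant, and fix $x$.
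\begin{enumerate}
\item Every sequence $l\to\infty$ has a subsequence along which
\[
\Y_l(x)\longrightarrow\sqrt{V_\nu}\,N\quad\text{stably},
\]
where $\nu$ is a deterministic positive measure with $\nu(\R)\le1$. The limit is standard Gaussian if and only if $\nu=\gamma$.
\item Suppose that, for every $a\in\R$, $F(\cdot+a)\in L^2(\gamma)$ and $R_l(a)=v_l(F(\cdot+a))/v_l(F)$ is bounded in $l$. Then, along this subsequence,
\[
R_l(a)\longrightarrow\int e^{au-a^2/2}\,\nu(du),\qquad a\in\R .
\]
Consequently $\Y_l(x)\to N$ in law if and only if $R_l(a)\to1$ for every $a$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark.} For non-polynomial $F$, some assumption on the spectrum is needed. Let $T$ be a pure dipole, $F=\mathrm{sign}$ and $l$ odd. Then $\Y_l(x)=\pm\sqrt{2l+1}P_l(x\cdot y)$ with $y$ uniform. By (\ref{Laplace}) it converges in law to $\sqrt{2w(y)}\cos\Theta$, with $\Theta$ an independent uniform angle. The density of this variable has a strict local minimum at $0$, so it is not a Gaussian variance mixture.

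\section{Proof of Theorem \ref{T:cond}}\label{S:P1}

Let $C^{l0}_{\lambda m\,\mu\,-m}$ denote the Clebsch--Gordan coefficients \cite{VMK}. They are the coordinates, in the basis $e_m\otimes e_{-m}$, of the unit vector of weight zero in the copy of $\mathcal H_l$ inside $\mathcal H_\lambda\otimes\mathcal H_\mu$ (complexified). The following lemma is what fails on the circle.

\begin{lemma}\label{L:CG}
Let $\eta(M)$ be the supremum of $|C^{l0}_{\lambda m\,\mu\,-m}|^2$ over all $\lambda,\mu\ge M$ and all $l,m$. Then $\eta(M)\to0$ as $M\to\infty$.
\end{lemma}

\begin{proof}
By symmetry take $\lambda\le\mu$. Put $u_m=C^{l0}_{\lambda m\,\mu\,-m}$ for $|m|\le\lambda$, and $u_m=0$ otherwise. Then $\sum u_m^2=1$ and $|u_{-m}|=|u_m|$. The eigenvalue equation for the Casimir operator is
\begin{equation}\label{rec}
A_mu_{m+1}+A_{m-1}u_{m-1}=(E+2m^2)u_m,\qquad|m|\le\lambda,
\end{equation}
where $E=l(l+1)-\lambda(\lambda+1)-\mu(\mu+1)$ and
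\[
A_m^2=(\lambda-m)(\lambda+m+1)(\mu-m)(\mu+m+1).
\]
Let $m_0\ge0$ maximize $|u_m|$. If the lemma is false, there is a sequence with $\lambda\to\infty$ on which $|u_{m_0}|$ is bounded below. By maximality, $|E+2m_0^2|\le A_{m_0}+A_{m_0-1}$. So the spectral parameter stays bounded in each of the normalizations below. After extraction, one of three cases occurs.

\textsl{Case 1: $\lambda-m_0\to\infty$.} For fixed $j$ we have $A_{m_0+j}/A_{m_0}\to1$. Also $((m_0+j)^2-m_0^2)/A_{m_0}\to0$, since $A_{m_0}\ge(\lambda-m_0)(\lambda+m_0+1)$. The limits $z_j$ of $u_{m_0+j}$ form a nonzero element of $\ell^2(\mathbb Z)$ with $z_{j+1}+z_{j-1}=rz_j$ for some real $r$. This is impossible.

\textsl{Case 2: $\lambda-m_0$ is constant and $\mu-\lambda\to\infty$.} Divide (\ref{rec}) by $(2\lambda(\mu^2-\lambda^2))^{1/2}$. The limits $z_j$ of $u_{\lambda-j}$, $j\ge0$, satisfy
\[
\sqrt j\,z_{j-1}+\sqrt{j+1}\,z_{j+1}=rz_j .
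\]

\textsl{Case 3: $\lambda-m_0$ and $k=\mu-\lambda$ are constant.} Dividing by $2\lambda$ gives instead
\[
\sqrt{j(j+k)}\,z_{j-1}+\sqrt{(j+1)(j+1+k)}\,z_{j+1}=(r-2j)z_j .
\]

These are the recurrences of the orthonormal Hermite and Laguerre polynomials $\pi_j$. In both cases $z$ is nonzero and square-summable, so $\sum_j\pi_j(r')^2<\infty$ at some real $r'$. For a determinate moment problem, the reciprocal of this sum is the mass of the orthogonality measure at $r'$ \cite[Ch.~2]{Akh}. The Gaussian and Gamma laws are determinate and have no atoms, a contradiction.
\end{proof}

\begin{lemma}\label{L:MS}
Let $\Pi$ be an orthogonal projection of $\mathfrak H$ and $\G=\sigma(X(h):\Pi h=0)$. Let $Y=\sum_{q=1}^QI_q(f_q)$ satisfy $\E[Y\mid\G]=0$, and put $V=\E[Y^2\mid\G]$. Apply $\Pi$ to the first and last variables of $f_q$, and view the result as a bilinear form on $\mathfrak H^{\otimes r}\times\mathfrak H^{\otimes(q-r)}$. Let $\eps$ be the largest operator norm so obtained, over $1\le r<q\le Q$. Then
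\[
\E\big|\E[e^{\ii Y}\mid\G]-e^{-V/2}\big|\lesssim_Q\eps\,\|Y\|_2 .
\]
\end{lemma}

\begin{proof}
Let $\mathsf L$ be the Ornstein--Uhlenbeck generator in the directions $\Pi\mathfrak H$, and set $\Theta=\langle\Pi DY,-\Pi D\mathsf L^{-1}Y\rangle$. Integration by parts, conditionally on $\G$, gives $\E[\Theta\mid\G]=V$. It also shows that $\phi(t)=\E[e^{\ii tY}\mid\G]$ satisfies $\phi'(t)=-t\,\E[\Theta e^{\ii tY}\mid\G]$. Differentiating $e^{t^2V/2}\phi(t)$, we obtain $\E|\phi(1)-e^{-V/2}|\le\|\Theta-V\|_2$.

Split every variable of every kernel along $\Pi$ and $1-\Pi$. The operator $-\mathsf L^{-1}$ divides a piece with $j$ variables in $\Pi\mathfrak H$ by $j$. By the product formula, $\Theta$ is a linear combination, with coefficients depending only on $Q$, of multiple integrals of contractions of two such pieces. In each contraction at least one contracted variable lies in $\Pi\mathfrak H$.

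The terms with no free variable in $\Pi\mathfrak H$ add up to $\E[\Theta\mid\G]=V$. In any other term, one of the two pieces has both a contracted and a free variable in $\Pi\mathfrak H$. As an operator from its contracted to its free variables, that piece has norm at most $\eps$. The other piece has Hilbert--Schmidt norm at most $\|Y\|_2$. Hence $\|\Theta-V\|_2\lesssim_Q\eps\|Y\|_2$.
\end{proof}

We apply Lemma \ref{L:MS} with $\Pi$ the projection on the multipoles larger than $K$. The field $\E[F(T)\mid\G_K]$ is a polynomial of degree at most $Q$ in $\E[T\mid\G_K]$, so it has no multipole above $QK$. Thus $\E[Y\mid\G_K]=0$. By the triangle inequality, it remains to bound $\eps$ for $\Y_l(x)$, uniformly in $l$ and $F$. The kernels of $\Y_l(x)$ are
\[
f_q=\frac{\widehat F_q}{\sqrt{q!\,v_l(F)}}\int\omega(y)\,k_y^{\otimes q}\,d\sigma(y).
\]
Let $E_\lambda(y)\in\mathcal H_\lambda$ be the unit zonal harmonic with pole $y$, so that $\langle E_\lambda(y),E_\lambda(y')\rangle=P_\lambda(y\cdot y')$. The vectors $\Pi k_y\otimes k_y^{\otimes(r-1)}$ have inner products
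\[
\sum_\lambda u^{(r)}_\lambda P_\lambda(y\cdot y'),\qquad u^{(r)}_\lambda=\PP(X_1>K,\,Z_r=\lambda).
\]
They can therefore be identified isometrically with $\bigoplus_\lambda(u_\lambda^{(r)})^{1/2}E_\lambda(y)$. Doing so on both sides, the projected form $\int\omega\,k_y^{\otimes q}d\sigma$ becomes a block matrix with blocks
\[
\big(u_\lambda^{(r)}u_\mu^{(q-r)}\big)^{1/2}B_{\lambda\mu},\qquad B_{\lambda\mu}=\int\omega(y)\,E_\lambda(y)\otimes E_\mu(y)\,d\sigma(y).
\]
By (\ref{omega}), $\|B_{\lambda\mu}\|_{HS}^2=b(\lambda,\mu;l)$. By equivariance, $B_{\lambda\mu}$ lies in the copy of $\mathcal H_l$ inside $\mathcal H_\lambda\otimes\mathcal H_\mu$, and it is fixed by the rotations about $x$. Its singular values are therefore $b(\lambda,\mu;l)^{1/2}|C^{l0}_{\lambda m\,\mu\,-m}|$. The squared operator norm of a block matrix is at most the sum of those of its blocks. So the squared operator norm of the projected $f_q$ is at most
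\[
\frac{\widehat F_q^2}{v_l(F)}\sum_{\lambda,\mu}u_\lambda^{(r)}u_\mu^{(q-r)}\,b(\lambda,\mu;l)\,\eta(\lambda\wedge\mu).
\]
Now $u_\lambda^{(r)}\le p_\lambda^{(r)}$, $\sum_{\lambda,\mu}p_\lambda^{(r)}p_\mu^{(q-r)}b(\lambda,\mu;l)=p_l^{(q)}$, and $\widehat F_q^2p_l^{(q)}\le v_l(F)$. Hence, for every $M$,
\[
\eps^2\le\eta(M)+\max\big\{\PP(X_1>K\mid Z_r=\lambda):1\le r<Q,\ \lambda\le M,\ p_\lambda^{(r)}>0\big\}.
\]
The right side depends neither on $l$ nor on $F$. The maximum is over a finite set, so it tends to zero as $K\to\infty$. Letting then $M\to\infty$ and using Lemma \ref{L:CG} completes the proof. \ $\blacksquare$

\section{Proof of Theorem \ref{T:rough}}\label{S:P2}

Throughout this section $v_l=v_l(F)$, and $c$ denotes small positive constants.

\medskip
\noindent\textbf{Step 1: a lower bound on the variance.} We claim that, for all $q,l\ge1$,
\begin{equation}\label{lower}
p_l^{(q)}\gtrsim l\,\min\big(q\,l^{-2-2\alpha},\,q^{-1/\alpha}\big).
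\end{equation}
Let $\Lambda\ge2l$ be an integer, and let $p^*_\lambda=(2\lambda+1)/(\Lambda+1)^2$ for $\lambda\le\Lambda$. We can write $p=\delta p^*+(1-\delta)p'$, with $p'$ a probability and $\delta=c\Lambda^{-2\alpha}\le1/2$. Call a step marked if it is drawn from $p^*$. Some step among the first $q$ is marked with probability $\gtrsim\min(1,q\Lambda^{-2\alpha})$.

Condition on the index of the first marked step, and perform that step last. The other steps are independent, with laws bounded by $2p$. Their endpoint $Z'$ satisfies
\[
\PP(Z'>\Lambda/2)\lesssim\E\big[1-P_{Z'}(\cos\Lambda^{-1})\big]\le2q\,\big(1-\Gamma(\cos\Lambda^{-1})\big)\lesssim q\Lambda^{-2\alpha}.
\]
Choose $\Lambda\asymp\max(l,q^{1/(2\alpha)})$ so that this probability is at most $1/2$. If $Z'=\mu\le\Lambda/2$, the symmetry of $b$ shows that the marked step leads to $l$ with probability $\sum_\lambda p^*_\lambda b(\lambda,\mu;l)=(2l+1)/(\Lambda+1)^2$. So $p_l^{(q)}\gtrsim lq\Lambda^{-2-2\alpha}$, which is (\ref{lower}).

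\medskip
\noindent\textbf{Step 2: a martingale.} Let $\chi$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Write $\xi_{\lambda m}=W_{\lambda m}(1)$ for independent Brownian motions, and set
\[
T_t=\sum_{\lambda,m}\sqrt{C_\lambda}\;W_{\lambda m}\big(\chi(\lambda/t)\big)\,S_{\lambda m},\qquad t\ge1/2 .
\]
Let $\{\mathcal F_t\}$ be its filtration and $\Gamma_t=\sum_\lambda p_\lambda\chi(\lambda/t)P_\lambda$ its covariance. The remaining variance is $s_t=1-\Gamma_t(1)\asymp t^{-2\alpha}$, and $\Gamma_t(1)\ge p_0$. Put $F_t(u)=\E F(u+\sqrt{s_t}N)$ and $G_t=F_t'$. Then
\[
M_t=\E[Y_l(x)\mid\mathcal F_t]=\int\omega\,F_t(T_t)\,d\sigma
\]
is a continuous martingale. It vanishes at $t=1/2$, when $T_t$ is constant on the sphere.

Put $\tilde\omega=\omega/\sqrt{2l+1}$ and $n_t=(2l+1)t^{-3-2\alpha}$. It\^o's formula gives
\[
\langle M\rangle_s=\int_{1/2}^sn_t\,\Q_t(G_t)\,dt,\qquad\Q_t(G)=\big\langle\tilde\omega\,G(T_t),\,B_t[\tilde\omega\,G(T_t)]\big\rangle_{L^2(\sigma)},
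\]
where $B_t$ acts on $\mathcal H_\lambda$ as multiplication by $t^{3+2\alpha}C_\lambda\,\partial_t\chi(\lambda/t)$. This multiplier is nonnegative and bounded, and it vanishes for $\lambda>2t$. As $t\to\infty$ it equals $\psi(\lambda/t)+o(1)$ uniformly in $\lambda$, with $\psi(r)=\kappa r^{-1-2\alpha}|\chi'(r)|$. Since $\int\tilde\omega^2d\sigma=1$,
\begin{equation}\label{Qbound}
\E\,\Q_t(G)\lesssim\E\,G(T_t(y))^2 .
\end{equation}

We claim that, for $0<\eps\le1/4$ and large $l$,
\begin{equation}\label{earlylate}
\int_{\eps l}^\infty n_t\,\E\,G_t(T_t(y))^2\,dt\lesssim_\eps v_l,\qquad\E\langle M\rangle_{\eps l}\lesssim\eps^{2-2\alpha}v_l .
\end{equation}
The isotropic field $G_t(T_t)$ has second moments $\sum_qq\widehat F_q^2\,\Gamma_t^{q-1}$, and $\Gamma_t(1)^{q-1}\lesssim\exp(-cqt^{-2\alpha})$. The first bound thus follows from (\ref{lower}) and
\[
\int_{\eps l}^\infty q\,t^{-3-2\alpha}e^{-cqt^{-2\alpha}}dt\lesssim_\eps\min\big(ql^{-2-2\alpha},q^{-1/\alpha}\big).
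\]
For the second, let $t\le\eps l$. The product of $\tilde\omega$ with a harmonic of degree less than $l/2$ only has multipoles larger than $2t$, so it is annihilated by $B_t$. Hence only the multipoles $\lambda\ge l/2$ of $G_t(T_t)$ contribute to $\Q_t(G_t)$. For these, $P_\lambda''(1)\gtrsim l^4$. Also $\Gamma_t'(1)\lesssim t^{2-2\alpha}$ and $\Gamma_t''(1)\lesssim t^{4-2\alpha}$. Therefore
\[
\E\,\Q_t(G_t)\lesssim l^{-4}\sum_qq\widehat F_q^2\,(\Gamma_t^{q-1})''(1)\lesssim(t/l)^4\sum_qq\widehat F_q^2\,e^{-cqt^{-2\alpha}} .
\]
Integrating against $n_t\,dt$ gives $\E\langle M\rangle_{\eps l}\lesssim\eps^{2-2\alpha}\sum_q\widehat F_q^2\,ql^{-1-2\alpha}e^{-cql^{-2\alpha}}$. By (\ref{lower}), this proves (\ref{earlylate}).

\medskip
\noindent\textbf{Step 3: a law of large numbers.} The point of the next lemma is its uniformity in $G$.

\begin{lemma}\label{L:LLN}
Fix $\eps,\delta>0$. For all large $l$ and all $t\ge\eps l$ there is a signed measure $m_t$ on $\R$, with $\int(1+t^\alpha|a|)\,|m_t|(da)\lesssim_\delta1$, such that
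\[
\E\Big|\Q_t(G)-\int G\,(m_t*G)\,L\,du\Big|\le\delta\,\|G\|_{L^2(du)}^2\qquad\text{for every }G\in L^2(du).
\]
\end{lemma}

\begin{proof}
Take $\|G\|_{L^2(du)}=1$ and write $U=T_t$. Then $\E G(U(y))^2\lesssim1$. All $o(1)$ terms are as $l\to\infty$, uniformly in $G$ and in $t\ge\eps l$.

\textsl{Localization.} Let $\varrho\in C_c^\infty(\R^2)$ be radial. By Hilb's formula, the operator with kernel $t^2\varrho(t\,d(y,y'))$ acts on $\mathcal H_\lambda$ as multiplication by $\frac12\int_0^\infty\varrho(r)J_0(\lambda r/t)\,r\,dr+o(1)$, uniformly in $\lambda$. Such Hankel transforms are dense in $C_0[0,\infty)$. So we can choose $\varrho$ such that replacing $B_t$ by this operator changes $\Q_t(G)$ by at most $\delta/4$ in $L^1$.

Next remove from the integral in $y$ two caps of radius $\rho$ centered at $\pm x$. Since $\tilde\omega^2\lesssim w$, this costs $O_\varrho(\rho)+o(1)$ in $L^1$. Let $\zeta$ be the indicator of the remaining zone. Write $y'=y_z=\exp_y(z/t)$, with the coordinate $z_1$ along the meridian through $y$. Up to $o(1)$ in $L^1$, we are left with
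\[
\frac1{4\pi}\int\varrho(z)\,R(z)\,dz,\qquad R(z)=\int\zeta(y)\,\tilde\omega(y)\tilde\omega(y_z)\,G(U(y))\,G(U(y_z))\,d\sigma(y).
\]
Let $\tau_z^2$ be the variance of $U(y_z)-U(y)$. It satisfies $\tau_z\lesssim|z|t^{-\alpha}$, and $\tau_z\gtrsim_zt^{-\alpha}$ for $z\ne0$. Let $\gamma_z$ be the centered Gaussian law with this variance, and put $h=G\,(\gamma_z*G)$, so that $\|h\|_{L^1(du)}\le1$. We shall prove that, for fixed $z\neq0$,
\begin{equation}\label{RR}
\|R(z)-\overline R(z)\|_2=o(1),\qquad\overline R(z)=\cos(lz_1/t)\int\zeta\,w\,h(T)\,d\sigma .
\end{equation}
Both variables are bounded in $L^1$ uniformly in $z$, so (\ref{RR}) can be integrated. Restoring the caps in $\overline R(z)$ costs $O_\varrho(\rho)$. Taking $\rho$ small, the lemma follows with $m_t=(4\pi)^{-1}\int\varrho(z)\cos(lz_1/t)\,\gamma_z\,dz$.

\textsl{Proof of (\ref{RR}).} Each of $\E R^2$, $\E R\overline R$ and $\E\overline R^2$ is an integral over pairs $(y,y^*)$, with bounded weights. Fix $\eta>0$, and call a pair near if $y^*$ is within distance $\eta$ of $y$ or of $-y$. The bound (\ref{dens}) remains valid if $T$ is replaced by $U$ at one or both points. Together with $2|G(a)G(b)|\le G(a)^2+G(b)^2$, it shows that near pairs contribute $O(\eta)+o(1)$.

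For the other pairs, put $\Delta(y)=(U(y_z)-U(y))/\tau_z$. The bound on $\partial_\theta P_\lambda$ gives, for any point $y''$,
\[
|\E\,\Delta(y)U(y'')|=|\E\,\Delta(y)T(y'')|\lesssim_zt^{\alpha-1}\sum_{\lambda\le2t}\lambda p_\lambda=o(1).
\]
Now consider $\E\,\Delta(y)\Delta(y^*)$. For any $r>0$, the multipoles $\lambda\le rt$ contribute $O_z(r^{2-2\alpha})$, by the Cauchy--Schwarz inequality. Those with $\lambda>rt$ contribute $o(1)$, because $|P_\lambda|\lesssim_\eta\lambda^{-1/2}$ at the distances involved. So this covariance is also $o(1)$.

The covariance matrix of $(U(y),U(y^*),\Delta(y),\Delta(y^*))$ thus converges uniformly to that of $(T(y),T(y^*),N,N')$, where $N,N'$ are independent standard Gaussian variables independent of $T$. The limit is uniformly non-degenerate on these pairs. The two densities $\phi_t$ and $\phi$ therefore satisfy
\[
\iint\sup_{a,b}\big|\phi_t-\phi\big|(a,b,r,r')\,dr\,dr'=o(1).
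\]
Since $\int|G(a)G(a+\tau_zr)|\,da\le1$, it follows that
\[
\E\big[G(U(y))G(U(y_z))\,G(U(y^*))G(U(y^*_z))\big]=K_h(y,y^*)+o(1),
\]
where $K_h(y,y^*)=\E[h(T(y))h(T(y^*))]$. The same argument gives the same approximation for the integrand of $\E R\overline R$.

Finally, by (\ref{Laplace}), on the support of $\zeta$,
\[
\tilde\omega(y)\tilde\omega(y_z)=w(y)\big[\cos(lz_1/t)+\sin\big((2l+1)\theta+lz_1/t\big)\big]+o(1).
\]
The functions $K_h$ with $\|h\|_{L^1(du)}\le1$ are bounded and equicontinuous on the pairs that are not near. So the oscillating term contributes $o(1)$, by the Riemann--Lebesgue lemma. The three moments thus agree up to $O(\eta)+o(1)$, and (\ref{RR}) follows.
\end{proof}

\noindent\textbf{Step 4: convergence of the quadratic variation.} Fix $\eps$, $\delta$ and $A$. For a Lipschitz function $f$ supported in $[-A,A]$, put
\[
W_l[f]=\frac1{v_l}\int_{\eps l}^\infty n_t\,\Q_t(fG_t)\,dt,\qquad h_l=\frac1{v_l}\int_{\eps l}^\infty n_t\,G_t^A\,(m_t*G_t^A)\,dt,
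\]
where $G_t^A=G_t\mathbf 1_{[-A,A]}$. We have $\|G_t^A\|_{L^2(du)}^2\lesssim_A\E G_t(T_t(y))^2$. By (\ref{earlylate}), $h_l$ is bounded in $L^1[-A,A]$. Along a subsequence, $h_l\,du$ converges weakly to a signed measure $\varpi$. By diagonal extraction, this holds at once for all $\eps,\delta\in\{1/n:n\ge4\}$ and all integers $A$.

For $G=G_t^A$, the functions $fG\,(m_t*(fG))$ and $f^2G\,(m_t*G)$ differ by $O(t^{-\alpha})\|G\|_{L^2(du)}^2$ in $L^1(du)$. Lemma \ref{L:LLN} and the $L^2$-continuity of $L$ therefore give
\[
\limsup_l\ \E\Big|W_l[f]-\int f^2L\,d\varpi\Big|\lesssim_{\eps,A}\delta\,\|f\|_\infty^2 .
\]
Taking expectations shows that the measures $\varphi\,d\varpi$ are Cauchy in total variation on $(-A,A)$ as $\delta\to0$. Their limit $\nu^\eps$ satisfies
\begin{equation}\label{Wlim}
W_l[f]\longrightarrow\int f^2\,\frac L\varphi\,d\nu^\eps\quad\text{in }L^1,\qquad\int f^2d\nu^\eps=\lim_l\E W_l[f].
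\end{equation}
By the second identity, $\nu^\eps$ is positive, does not depend on $A$, and increases as $\eps\downarrow0$. Let $\nu$ be its limit.

The field $T$ is continuous by Kolmogorov's criterion, and $\sup_y|T_t(y)|\le\E[\sup|T|\mid\mathcal F_t]$. So $\sup_{t,y}|T_t(y)|$ is almost surely finite. On the event that it is less than $A'$, $L$ vanishes outside $[-A',A']$. If $f=1$ on that interval, then on the same event $W_l[f]=(\langle M\rangle_\infty-\langle M\rangle_{\eps l})/v_l$. By (\ref{Wlim}), this last ratio converges in probability to $V_{\nu^\eps}$, and Fatou's lemma gives $\nu^\eps(\R)\le1$. Letting $\eps\to0$ and using (\ref{earlylate}), we obtain
\begin{equation}\label{QV}
\langle M\rangle_\infty/v_l\longrightarrow V_\nu\quad\text{in probability},\qquad\nu(\R)\le1 .
\end{equation}

We also record when no mass is lost. Define finite measures $\Xi_l$, depending on $\eps$, by
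\[
\int f\,d\Xi_l=\frac1{v_l}\int_{\eps l}^\infty n_t\,\E\big[f(T_t(y))\,G_t(T_t(y))^2\big]\,dt .
\]
The seminorm $f\mapsto(\E W_l[f])^{1/2}$ makes sense for all bounded $f$. By (\ref{Qbound}) it is dominated by the norm of $L^2(\Xi_l)$. Moreover $\E W_l[1]=1-O(\eps^{2-2\alpha})$. Hence
\begin{equation}\label{tight}
\int f^2d\nu^\eps\lesssim\liminf_l\int f^2d\Xi_l,\qquad\text{and }\nu(\R)=1\text{ if }\{\Xi_l\}\text{ is tight for every }\eps .
\end{equation}

\noindent\textbf{Step 5: conclusion.} Let $\overline M$ be $M/\sqrt{v_l}$, stopped when its quadratic variation reaches a constant $B$. For real $r$, $\mathcal E=\exp(\ii r\overline M+r^2\langle\overline M\rangle/2)$ is a bounded martingale. By (\ref{earlylate}), $\mathcal E_s\to1$ in probability for each fixed $s$. So $\E[Z\mathcal E_\infty]\to\E Z$ for bounded $\mathcal F_s$-measurable $Z$, and then for all bounded $Z$ by density. Replace $Z$ by $Z\exp(-r^2(V_\nu\wedge B)/2)$, use (\ref{QV}), and let $B\to\infty$. This gives the stable convergence.

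The limit is standard Gaussian if and only if $V_\nu=1$ almost surely. This holds for $\nu=\gamma$, since $\int L\,du=1$. Conversely, since $C_0>0$, the processes $(T_t+a)_t$ and $(T_t)_t$ have equivalent laws. The shift turns $L(u)$ into $L(u-a)$, so
\begin{equation}\label{shift}
\E\,V_\nu(T+a)=\int e^{au-a^2/2}\,\nu(du).
\end{equation}
If $V_\nu=1$, the right side equals $1$ for every $a$, and $\nu=\gamma$. This proves Part 1.

For Part 2, fix $a$ and pass to a further subsequence along which $R_l(a)$ converges. Apply Step 4 to $F(\cdot+a)$, keeping the normalization $v_l=v_l(F)$. This is legitimate because $R_l(a)$ is bounded. We obtain measures $\Xi_l^a$ and a limit $\nu_a$. By the equivalence of laws, $V_{\nu_a}=V_\nu(T+a)$.

Translating the Gaussian density of $T_t(y)$ by $\pm1$ and using (\ref{earlylate}),
\[
\int e^{|u|}\,\Xi_l^a(du)\lesssim \Xi_l^{a+1}(\R)+\Xi_l^{a-1}(\R)\lesssim_\eps R_l(a+1)+R_l(a-1).
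\]
So $\{\Xi_l^a\}$ is tight, and the argument for (\ref{tight}) gives $\nu_a(\R)=\lim R_l(a)$. By (\ref{shift}), this limit is $\int e^{au-a^2/2}\nu(du)$, whichever further subsequence was chosen. The last assertion follows from Part 1. \ $\blacksquare$

\section{Concluding remarks on applications}\label{S:Concl}

Examples in \cite{MP10} suggest a duality: exponentially decaying spectra produce Gaussian limits, and algebraically decaying ones do not. For polynomials, Theorem \ref{T:poly} makes this precise. For $z\ge1$ let $\Gamma(z)=\sum p_lP_l(z)\in[1,\infty]$. Put $z_*=\sup\{z\ge1:\Gamma(z)<\infty\}$, with the convention $\Gamma(\infty)=\infty$.

\begin{proposition}\label{P:decay}
Suppose that all $C_l>0$. Let $F$ be a polynomial of degree $Q\ge2$, and let $l\to\infty$ through all the integers.
\begin{enumerate}
\item If $\Y_l(x)\to N$ in law, then $\Gamma(z_*)=\infty$. In particular $z_*>1$, and $C_l$ decays exponentially.
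\item If $C_{l+1}/C_l\to e^{-\beta}$ with $0\le\beta\le\infty$, then $\Y_l(x)\to N$ in law if and only if
\[
\sum_{l\ge1}\sqrt l\,C_l\,e^{\beta l}=\infty .
\]
\end{enumerate}
\end{proposition}

For instance, when $C_l\propto(l+1)^\rho e^{-l}$, the limit is Gaussian exactly for $\rho\ge-3/2$. The proof adapts to the walk $\{Z_n\}$ two arguments on convolution tails, from \cite{Rudin,FK} for Part 1 and from \cite{EG} for Part 2.

\medskip
\begin{proof}
Since $p_l^{(n+1)}\ge p_0\,p_l^{(n)}$, we have $v_l(F)\asymp_Fp_l^{(Q)}$ and $v_l(F')\asymp_Fp_l^{(Q-1)}$. By Theorem \ref{T:poly}, the limit is Gaussian if and only if $p_l^{(Q)}/p_{l+s}^{(Q-1)}\to\infty$ for every integer $s$.

1. Suppose $\Gamma(z_*)<\infty$. Change the law of the walk by the martingale $P_{Z_n}(z_*)/\Gamma(z_*)^n$. Under the new law $\widetilde\PP$, the steps are still independent and identically distributed, and $|Z_{n-1}-X_n|\le Z_n\le Z_{n-1}+X_n$. The steps have no exponential moment, because $P_l(\cosh(\beta+\eps))\le e^{\eps l}P_l(\cosh\beta)$ for $\beta\ge0$.

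For each $\eps>0$, choose $A$ such that $\Phi(l)=\min(e^{\eps l},A)$ satisfies $\widetilde\E\,\Phi(X_1)=2$. As $\Phi$ is nondecreasing and submultiplicative, $\widetilde\E\,\Phi(Z_Q)\le2^Q$. Choose $K$ such that $\widetilde\PP(X_2+\dots+X_{Q-1}\le K)\ge1/2$. For every $l_0$,
\[
\widetilde\E\big[\Phi(Z_{Q-1});\,Z_{Q-1}\ge l_0\big]\ge\tfrac12e^{-\eps K}\big(2-e^{\eps(l_0+K)}\big),
\]
and the right side tends to $1/2$ as $\eps\to0$. Hence $\inf_{l\ge l_0}p_l^{(Q)}/p_l^{(Q-1)}\le2^{Q+1}\Gamma(z_*)$ for every $l_0$, and the criterion fails.

2. Here $z_*=\cosh\beta$, and the series diverges if and only if $\Gamma(z_*)=\infty$. So necessity follows from Part 1. Suppose that the series diverges, which forces $\beta>0$. We show by induction on $n$ that
\begin{equation}\label{ratio}
\liminf_l\ p_{l-1}^{(n)}/p_l^{(n)}\ge e^\beta .
\end{equation}
The case $n=1$ is the assumption. Fix $1<r<e^\beta$, and take $K$ so large that $p_{\lambda-1}^{(n)}\ge rp_\lambda^{(n)}$ and $p_{\lambda-1}\ge rp_\lambda$ for $\lambda\ge K$. Let $l>4K$, and write
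\[
p_l^{(n+1)}=\sum_{\lambda,\mu}p_\lambda^{(n)}\,p_\mu\,b(\lambda,\mu;l).
\]
Choose $k\in[K,2K)$ such that the terms with $\mu=k$ carry at most a fraction $1/K$ of the corresponding sum for $l-1$. Send $(\lambda,\mu,l)$ to $(\lambda-1,\mu,l-1)$ if $\mu\le k$. Send it to $(\lambda,\mu-1,l-1)$ if $\mu>k$ and $\lambda<\mu+l$. By (\ref{Adams}), each term is multiplied by at least $r(1-O(1/l))$, and only images with $\mu=k$ can occur twice. The terms left out have $\mu>k$ and $\lambda=\mu+l$, and they add up to at most $p_l^{(n)}\,\PP(X_1>K)$. Thus
\[
(1+1/K)\,p_{l-1}^{(n+1)}\ge r\,\big(1-O(1/l)\big)\big(1-\PP(X_1>K)/p_0\big)\,p_l^{(n+1)} .
\]
Letting $l\to\infty$, $K\to\infty$ and $r\to e^\beta$ proves (\ref{ratio}). Finally $b(\lambda,l-\lambda;l)\ge a_\lambda$, so
\[
\liminf_l\frac{p_l^{(Q)}}{p_{l+s}^{(Q-1)}}\ge\sum_{\lambda>|s|}p_\lambda\,a_\lambda\,e^{\beta(\lambda+s)}=\infty ,
\]
which is the criterion.
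\end{proof}

Beyond polynomials the duality breaks down, as the example $F(u)=|u|$ in the next result shows.

\begin{proposition}\label{P:ex}
Let the spectrum be as in Theorem \ref{T:rough}, and let $l\to\infty$.
\begin{enumerate}
\item If $F$ is non-constant and locally absolutely continuous, with $F'\in L^2(\gamma)$, then $\Y_l(x)\to\sqrt VN$ stably, where
\[
V=\frac2{\pi\,\E F'(N)^2}\int_{\Sp}\frac{F'(T(y))^2}{\sin d(x,y)}\,d\sigma(y).
\]
The limit is Gaussian if and only if $|F'|$ is constant almost everywhere.
\item If $F=\mathbf 1_{[u_0,\infty)}$, then $\Y_l(x)\to\sqrt{L(u_0)/\varphi(u_0)}\,N$ stably, and the limit is not Gaussian.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to identify $\nu$ along any subsequence. By (\ref{lower}), $v_l\gtrsim_Fl^{-1-2\alpha}$, so $\int_{\eps l}^\infty n_t\,dt\lesssim_{F,\eps}v_l$.

1. The martingale $G_t(T_t(y))=\E[F'(T(y))\mid\mathcal F_t]$ converges in $L^2$, so $\{\Xi_l\}$ is tight. Also $G_t^A\to F'\mathbf 1_{[-A,A]}$ in $L^2(du)$, and $m_t$ concentrates at $0$. Hence $h_l$ is a bounded multiple of $(F')^2$, up to $o(1)$ in $L^1[-A,A]$. So $\nu$ is proportional to $(F')^2\,d\gamma$, and it has mass one by (\ref{tight}).

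2. Now $G_t$ is the Gaussian density with mean $u_0$ and variance $s_t\asymp t^{-2\alpha}$. The mass of $\Xi_l$ outside any neighborhood of $u_0$ therefore tends to zero, and (\ref{tight}) gives $\nu=\delta_{u_0}$.
\end{proof}

In Part 1, $V$ is the average of $F'(T)^2/\E F'(N)^2$ along the great circles through $x$. So the local intensity of the high-frequency component records the low frequencies of $T$ along the geodesics that reach the observation point.

Two questions are left open. Lemma \ref{L:CG} is proved by compactness, so Theorem \ref{T:poly} comes without a rate. For non-polynomial $F$, we have treated only one-point laws, and only for the spectra of Theorem \ref{T:rough}; the dipole example shows that other limits can occur for smooth fields.

\begin{thebibliography}{99}
\bibitem{Akh} N.I. Akhiezer (1965). \textit{The Classical Moment Problem}. Oliver \& Boyd.
\bibitem{AAR} G.E. Andrews, R. Askey and R. Roy (1999). \textit{Special Functions}. Cambridge University Press.
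\bibitem{BLM} L. Beghin, N. Leonenko and D. Marinucci (2026). Grey random fields on the sphere. arXiv:2610.11806.
\bibitem{Ber} S.M. Berman (1969). Local times and sample function properties of stationary Gaussian processes. \textit{Trans. Amer. Math. Soc.} \textbf{137}.
\bibitem{EG} P. Embrechts and C.M. Goldie (1980). On closure and factorization properties of subexponential and related distributions. \textit{J. Austral. Math. Soc. Ser. A} \textbf{29}.
\bibitem{FK} S. Foss and D. Korshunov (2007). Lower limits and equivalences for convolution tails. \textit{Ann. Probab.} \textbf{35}.
\bibitem{HMP} R. Herry, D. Malicet and G. Poly (2024). Limit distributions for polynomials with independent and identically distributed entries. Preprint.
\bibitem{HNX} Y. Hu, D. Nualart and F. Xu (2014). Central limit theorem for an additive functional of the fractional Brownian motion. \textit{Ann. Probab.} \textbf{42}.
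\bibitem{JNNP} A. Jaramillo, I. Nourdin, D. Nualart and G. Peccati (2023). Limit theorems for additive functionals of the fractional Brownian motion. \textit{Ann. Probab.} \textbf{51}.
\bibitem{MP08} D. Marinucci and G. Peccati (2008). High-frequency asymptotics for subordinated stationary fields on an Abelian compact group. \textit{Stochastic Process. Appl.} \textbf{118}.
\bibitem{MP10} D. Marinucci and G. Peccati (2010). Group representations and high-resolution central limit theorems for subordinated spherical random fields. \textit{Bernoulli} \textbf{16}.
\bibitem{MP11} D. Marinucci and G. Peccati (2011). \textit{Random Fields on the Sphere}. Cambridge University Press.
\bibitem{NNP} I. Nourdin, D. Nualart and G. Peccati (2016). Quantitative stable limit theorems on the Wiener space. \textit{Ann. Probab.} \textbf{44}.
\bibitem{NP09} I. Nourdin and G. Peccati (2009). Stein's method on Wiener chaos. \textit{Probab. Theory Related Fields} \textbf{145}.
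\bibitem{NPbook} I. Nourdin and G. Peccati (2012). \textit{Normal Approximations with Malliavin Calculus}. Cambridge University Press.
\bibitem{NuPe} D. Nualart and G. Peccati (2005). Central limit theorems for sequences of multiple stochastic integrals. \textit{Ann. Probab.} \textbf{33}.
\bibitem{P07} G. Peccati (2007). Gaussian approximations of multiple integrals. \textit{Electron. Commun. Probab.} \textbf{12}.
\bibitem{PT} G. Peccati and C.A. Tudor (2005). Gaussian limits for vector-valued multiple stochastic integrals. \textit{S\'eminaire de Probabilit\'es} XXXVIII.
\bibitem{Rudin} W. Rudin (1973). Limits of ratios of tails of measures. \textit{Ann. Probab.} \textbf{1}.
\bibitem{Sz} G. Szeg\H{o} (1975). \textit{Orthogonal Polynomials}, 4th ed. American Mathematical Society.
\bibitem{VMK} D.A. Varshalovich, A.N. Moskalev and V.K. Khersonskii (1988). \textit{Quantum Theory of Angular Momentum}. World Scientific.
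\end{thebibliography}

\end{document}
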